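\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{remark}[theorem]{\indent Remark}
\newenvironment{definition}{\medskip{\bf Definition.}~ }{\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dH}{\partial\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\GA}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title{Dense orbits of the Weyl chamber flow:\\ an elementary proof of Ferte's theorem}
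\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent{\bf Abstract: }For an irreducible lattice $\GA$ of $\PSL(2,\RR)\times\PSL(2,\RR)$, D.~Ferte found two conditions at infinity under which an orbit of the positive diagonal semigroup is dense in the quotient. We give a short proof which treats both conditions at once. It uses neither arithmeticity nor the structure of the cusps.

\vskip 10mm

\section{Introduction}

On a finite-volume quotient of a semi-simple Lie group without compact factors, almost every orbit of a maximal split torus is dense \cite{Moore}. In higher rank, G.\,A.\,Margulis proposed a conjectural description of all the orbit closures \cite{Margulis-problems}. It does not hold without exceptions (see \cite{Tomanov} for Hilbert modular quotients), and it is hard in general to decide whether a given orbit is dense. For the space of unimodular lattices, criteria based on compact torus orbits are given in \cite{Lindenstrauss-Weiss} and \cite{Lindenstrauss-Shapira}.

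We are concerned with the criterion of D.~Ferte \cite{Ferte} for the group $\rG=\PSL(2,\RR)\times\PSL(2,\RR)$. Put
$$\phi^t=\pm\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad \rA^+=\{(\phi^s,\phi^t)\,:\,s,t\geq0\}.$$
The components of an element $g$ of $\rG$ are always written $g_1$ and $g_2$. They act on the upper half-plane $\HH$ and on its boundary $\dH=\RR\cup\{\infty\}$. A non-trivial element of $\PSL(2,\RR)$ has one of three types: elliptic, parabolic or hyperbolic. We call $\ga\in\rG$ {\it mixed} when $\ga_1$ and $\ga_2$ have different types, and {\it hyper-regular} when they are both hyperbolic with different dominant eigenvalues. The main result of \cite{Ferte} (theorem 1.2 there) reads as follows.

\begin{theorem}[Ferte]\label{main} Consider an irreducible lattice $\GA$ of $\rG$, uniform or not, and an element $g$ of $\rG$. Suppose that $\GA$ contains an element $\ga$ such that either\\
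\indent 1) $\ga$ is mixed, and $\ga_i$ fixes $g_i(\infty)$ for at least one index $i$, or\\
\indent 2) $\ga$ is hyper-regular, and $\ga_i$ fixes $g_i(\infty)$ for exactly one index $i$.\\
Then $\GA g\rA^+$ is dense in $\rG$.
\end{theorem}

The only earlier proof we know is the original one. It obtains case 1) in three geometric steps, from a refinement of the density of the projections of $\GA$. It then reduces case 2) to case 1), using an auxiliary mixed element and the classification of closed orbits. That classification rests on Selberg's arithmeticity theorem, on the fundamental domains of Hilbert modular groups and on Shimizu's description of cusp stabilizers \cite{Shimizu}. Arithmeticity also serves to exclude mixed elements with a parabolic component.

None of these tools is needed here. Say that $\ga_1$ fixes $g_1(\infty)$, and let $\rZ_1\times\rZ_2$ be the centralizer of $\ga$. In both cases, the elements of $\GA$ commuting with $\ga$ project densely into $\rZ_2$, and $\rZ_2$ moves the point $g_2(\infty)$. The first fact puts a curve $\{h\}\times\rZ_2g_2$ in the orbit closure. The second says that this curve is transverse to the non-expanded directions of the flow $(\Id,\phi^t)$, which forces its forward orbit to be dense. The cusps are handled by a commutator estimate on $2\times2$ matrices. The only result on lattices that we quote is that the two projections of $\GA$ are injective and have dense image.

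The individual techniques are classical. Lemma \ref{transitivity} is Mautner's argument \cite{Mautner}. Lemmas \ref{commute} and \ref{thick} are forms of the Zassenhaus lemma and of the usual compactness criterion (see \cite{Raghunathan}, chapters VIII and I). For hyper-regular elements, proposition \ref{dense projection} is a case of a theorem of G.~Prasad and M.\,S.~Raghunathan \cite{Prasad-Raghunathan}. Our proof of it keeps the idea, found in \cite{Ferte}, that an end of a closed orbit must lie in a single cusp. The limit which produces the curve also comes from \cite{Ferte}. A similar limit appears in \cite{Lindenstrauss-Shapira}, where it is followed by an appeal to Ratner's measure classification. We conclude instead with the thickening argument of Margulis' thesis \cite{Margulis-thesis} (see also \cite{Eskin-McMullen}). Our contribution is to assemble these ideas into a direct proof.

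Sections 2 and 3 contain the three classical lemmas, with their proofs. Centralizers are studied in section 4, and theorem \ref{main} is proved in section 5.

\section{Irreducible lattices}

From now on, $\GA$ is an irreducible lattice of $\rG$. Each projection $p_i:\GA\rightarrow\PSL(2,\RR)$, $\ga\mapsto\ga_i$, is then injective with dense image (\cite{Raghunathan}, chapter V). We write
$$u_r=\pm\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad \psi^t=(\Id,\phi^t),$$
and we often use the formula
\begin{equation}\label{conjugation}
\phi^{-t}\begin{pmatrix}a&b\\c&d\end{pmatrix}\phi^t=\begin{pmatrix}a&e^{-t}b\\e^tc&d\end{pmatrix}.
\end{equation}

Two non-trivial elements of $\PSL(2,\RR)$ commute exactly when they have the same fixed points in $\HH\cup\dH$. The centralizer of such an element is a one-parameter group, conjugate to $\PSO(2,\RR)$, $\{u_r\}$ or $\{\phi^t\}$ according to the type. By injectivity of the projections, the centralizer in $\rG$ of a non-trivial element of $\GA$ is a product of two such groups, and in particular is abelian. For the same reason, if $\ga,\delta\in\GA$ are non-trivial and $\ga_i$ commutes with $\delta_i$ for one index $i$, then $\ga$ and $\delta$ commute and have the same centralizer.

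\begin{lemma}\label{transitivity} If $O\subseteq\rG$ is open and non-empty, then $\bigcup_{t\geq0}\GA O\psi^t$ is dense in $\rG$.
\end{lemma}

\begin{proof} Let $E$ be the image of this open set in $\GA\backslash\rG$, and let $f\in L^2(\GA\backslash\rG)$ be its indicator function. For $t\geq0$, the set $E\psi^t$ is contained in $E$ and has the same finite measure. So $f$ is fixed by $\psi^t$ for every real $t$. If $v=(\Id,u)$ with $u$ upper (resp. lower) unipotent, then by (\ref{conjugation})
$$\|v\cdot f-f\|=\|\psi^{-t}v\psi^t\cdot f-f\|\longrightarrow0$$
as $t$ tends to $+\infty$ (resp. $-\infty$). These elements generate $\{\Id\}\times\PSL(2,\RR)$, which therefore fixes $f$. For $v$ in this group, the open set $Ev-\ol E$ has measure zero, so it is empty. Thus $\ol E$ contains an orbit of $\{\Id\}\times\PSL(2,\RR)$. Such an orbit is dense, because $p_1(\GA)$ is dense.
\end{proof}

\section{Short elements and thick points}

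For $h=\pm M$ in $\PSL(2,\RR)$, put $|h|=\min(\|M-I\|,\|M+I\|)$, where $\|\cdot\|$ is the Euclidean operator norm. This function is continuous and proper, and it vanishes only at $\Id$. Note that $|u_r|=|r|$. For $\ga$ and $g$ in $\rG$, put
$$|\ga|_g=\max_{i=1,2}|g_i^{-1}\ga_ig_i|,\qquad\text{so that}\qquad|\delta\ga\delta^{-1}|_{\delta g}=|\ga|_g\quad(\delta\in\rG).$$
Since $\GA$ is discrete, we can fix $0<\eps\leq1/4$ such that $|\ga|_{\Id}\geq\eps$ for all non-trivial $\ga\in\GA$.

\begin{definition} A non-trivial element $\ga$ of $\GA$ is {\it short} at $g\in\rG$ if $|\ga|_g<\eps$. The point $g$ is {\it thick} if no element is short at $g$.
\end{definition}

\begin{lemma}\label{commute} For each $g\in\rG$, all the non-trivial elements $\delta\in\GA$ with $|\delta|_g\leq\eps$ have the same centralizer.
\end{lemma}

\begin{proof} There are finitely many such elements. Let $\delta$ be one of them, and let $\ga$ be one for which $|\ga|_g$ is least. Lift $g_i^{-1}\ga_ig_i$ and $g_i^{-1}\delta_ig_i$ to matrices $M$ and $N$ with $\|M-I\|\leq|\ga|_g\leq1/4$ and $\|N-I\|\leq1/4$. Their inverses have norm at most $4/3$, and
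$$MNM^{-1}N^{-1}-I=\big((M-I)(N-I)-(N-I)(M-I)\big)M^{-1}N^{-1}.$$
Hence $|\ga\delta\ga^{-1}\delta^{-1}|_g\leq\frac89|\ga|_g$. By minimality this commutator is trivial, so $\delta$ has the same centralizer as $\ga$.
\end{proof}

\begin{lemma}\label{thick} There is a compact set $K\subseteq\rG$ such that every thick point lies in $\GA K$.
\end{lemma}

\begin{proof} Let $V$ be a compact neighborhood of $\Id$ in $\rG$ such that $|vw^{-1}|_{\Id}<\eps$ for all $v,w\in V$. If $g$ is thick, then $gV$ injects into $\GA\backslash\rG$, so its image has the same volume as $V$. The total volume being finite, there is a maximal finite set $P$ of thick points for which these images are pairwise disjoint. Take $K=PVV^{-1}$.
\end{proof}

\section{Centralizers}

In this section and the next, given a non-trivial element $\ga$ of $\GA$, we denote by $\rZ=\rZ_1\times\rZ_2$ its centralizer in $\rG$ and we put $\Lambda=\GA\cap\rZ$.

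\begin{proposition}\label{dense projection} Suppose that $\ga\in\GA$ is mixed or hyper-regular, and that $\ga_1$ is not elliptic. Then $p_2(\Lambda)$ is dense in $\rZ_2$.
\end{proposition}

\begin{proof} Suppose not. Since $\rZ_2$ is a line or a circle, $p_2(\Lambda)$ is then discrete. It is isomorphic to $\Lambda$, which is infinite because $\ga_1$ has infinite order. So $\rZ_2$ is a line and $\Lambda$ is cyclic. Thus neither component of $\ga$ is elliptic, $\rZ$ is isomorphic to $\RR^2$, and $\Lambda$ lies in a line $L$ of this plane.

\smallskip
\noindent\underline{Step 1:} {\it Some line $L'\subset\rZ$ parallel to $L$ contains no thick point.}\\
Let $z\in\rZ$ be thick, and write $z=\delta k$ with $\delta\in\GA$ and $k\in K$. The element $\delta^{-1}\ga\delta=k\ga k^{-1}$ belongs to the finite set $\GA\cap K\ga K^{-1}$, and it determines the coset $\Lambda\delta$. So $\delta\in\Lambda F$ for a finite set $F$ independent of $z$, and $z\in\Lambda(\rZ\cap FK)$. The thick points of $\rZ$ therefore stay within a bounded distance of $L$.

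\smallskip
\noindent\underline{Step 2:} {\it The element $\ga$ normalizes the centralizer $\rC$ of some $\delta\in\GA-\rZ$.}\\
For $z\in L'$, let $\rC(z)$ be the common centralizer of the elements which are short at $z$ (lemma \ref{commute}). An element short at $z$ is short at all nearby points. So $\rC(z)$ is locally constant, hence equal to a fixed group $\rC$ along $L'$. Since $\ga L'=L'$ and $\rC(\ga z)=\ga\rC(z)\ga^{-1}$, this group is normalized by $\ga$. Let $\delta$ be short at some $z\in L'$. If $\delta$ were in $\rZ$, it would commute with $z$, and $|\delta|_{\Id}=|\delta|_z<\eps$ would contradict the choice of $\eps$.

\smallskip
\noindent\underline{Step 3:} {\it Contradiction.}\\
By step 2, each $\ga_i$ permutes the one or two fixed points of $\delta_i$ in $\HH\cup\dH$. Being non-elliptic, $\ga_i$ has the same fixed points as $\ga_i^2$, so it fixes those of $\delta_i$. It does not commute with $\delta_i$, so it has a further fixed point. Hence $\ga_i$ is hyperbolic and $\delta_i$ is parabolic, for $i=1,2$. In particular $\ga$ is not mixed. It is therefore hyper-regular, with distinct dominant eigenvalues $\rho_1,\rho_2>1$.

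By (\ref{conjugation}), conjugation by $\ga$ acts on $\rC\simeq\RR\times\RR$ as a diagonal map with entries $\kappa_i\in\{\rho_i^2,\rho_i^{-2}\}$. As $\rho_1\neq\rho_2$, we have
$$\kappa_1\neq\kappa_2\qquad\text{and}\qquad\kappa_1\kappa_2\neq1.$$
Both coordinates of $\delta$ are non-zero, so the first inequality shows that $\delta$ and $\ga\delta\ga^{-1}$ are linearly independent. Thus $\GA\cap\rC$ is a lattice in the plane $\rC$. Conjugation by $\ga$ maps this lattice onto itself, hence preserves area. This contradicts the second inequality.
\end{proof}

The next statement is deduced from arithmeticity in \cite{Ferte}. It also follows from section 3.

\begin{proposition}\label{no parabolic} A mixed element of $\GA$ has no parabolic component.
\end{proposition}

\begin{proof} By symmetry, it is enough to rule out an element $\ga$ with $\ga_1$ parabolic and $\ga_2$ not parabolic. The set
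$$D=\{\delta\in\GA\,:\,|\delta|_k\leq\eps\text{ for some }k\in K\}$$
is finite. Let $\Lambda_0$ be the set of non-trivial elements of $\Lambda$ which are conjugate to an element of $D$. Since $\ga_2$ is not parabolic, an element of $\rZ_2$ is determined up to inversion by the absolute value of its trace. As $p_2$ is injective, $\Lambda_0$ is finite. We shall construct a thick point $g$ and a non-trivial element $\mu\in\Lambda-\Lambda_0$ with $|\mu|_g=\eps$. This is absurd: writing $g=\delta k$ with $\delta\in\GA$ and $k\in K$, we would get $\delta^{-1}\mu\delta\in D$.

Take $h\in\PSL(2,\RR)$ such that $\ga_2$ does not fix $h(\infty)$. For $\lambda\in\Lambda_0$, the lower left entry of $h^{-1}\lambda_2h$ is non-zero. So, by (\ref{conjugation}), if $g_2=h\phi^t$ with $t$ large, the set
$$S=\{\lambda\in\Lambda-\{\Id\}\,:\,|g_2^{-1}\lambda_2g_2|<\eps\}$$
is disjoint from $\Lambda_0$. It is non-empty by proposition \ref{dense projection}.

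Next take $g_1$ such that $g_1^{-1}\rZ_1g_1=\{u_r\}$. For $\lambda\in S$ we have $g_1^{-1}\lambda_1g_1=u_{r(\lambda)}$ with $r(\lambda)\neq0$. Since $\GA$ is discrete and $p_2(S)$ is bounded, $|r|$ attains its minimum on $S$ at some element $\mu$. Replacing $g_1$ by $g_1\phi^s$ multiplies the function $r$ by $e^{-s}$, so we may arrange that $|r(\mu)|=\eps$. Then $|\mu|_g=\eps$ for $g=(g_1,g_2)$, and no element of $\Lambda$ is short at $g$. By lemma \ref{commute}, any element short at $g$ would commute with $\mu$, hence belong to $\Lambda$. So $g$ is thick.
\end{proof}

\section{Dense orbits}

\begin{proof}[Proof of theorem \ref{main}] Let $Y$ be the closure of $\GA g\rA^+$ in $\rG$, so that $\GA Y\rA^+=Y$. After exchanging the factors if necessary, $\ga_1$ fixes $g_1(\infty)$. So $\ga_1$ is not elliptic, and by proposition \ref{no parabolic} it is hyperbolic. Moreover $\ga_2$ does not fix $g_2(\infty)$: in case 1) it is elliptic by the same proposition, and in case 2) this is the hypothesis. Finally $p_2(\Lambda)$ is dense in $\rZ_2$ by proposition \ref{dense projection}. Only these three facts are used below.

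\smallskip
\noindent\underline{Step 1:} {\it The set $Y$ contains $\{h\}\times\rZ_2g_2$ for some $h\in\PSL(2,\RR)$.}\\
The isometry $g_1^{-1}\ga_1g_1$ fixes $\infty$ and a real number $s$. Put $h=g_1u_s$, so that $h^{-1}\rZ_1h=\{\phi^t\}$. Define a homomorphism $\tau:\Lambda\rightarrow\RR$ by $\lambda_1=h\phi^{-\tau(\lambda)}h^{-1}$. If $\tau(\lambda)\geq0$, then $Y$ contains
\begin{equation}\label{limit}
\lambda\,g\,(\phi^{\tau(\lambda)},\Id)=\big(h\,u_{-se^{-\tau(\lambda)}},\;\lambda_2g_2\big).
\end{equation}
Choose non-trivial elements $\nu_n\in\Lambda$ with $p_2(\nu_n)\rightarrow\Id$. Since $\GA$ is discrete, $|\tau(\nu_n)|$ tends to infinity. After inverting some of the $\nu_n$, we have $\tau(\nu_n)\rightarrow+\infty$. For fixed $\lambda\in\Lambda$, apply (\ref{limit}) to $\lambda\nu_n$ and let $n$ tend to infinity. We get $(h,\lambda_2g_2)\in Y$, and the claim follows from the density of $p_2(\Lambda)$ in $\rZ_2$.

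\smallskip
\noindent\underline{Step 2:} {\it The set $Y$ is equal to $\rG$.}\\
For $n\geq1$, put
$$W_n=\big\{(w,\phi^au_r)\,:\,w\in\PSL(2,\RR),\ a,r\in\RR,\ \max(|w|,|a|,|r|)<1/n\big\}.$$
By (\ref{conjugation}), $W_n\psi^t\subseteq\psi^tW_n$ for $t\geq0$. The one-parameter group $g_2^{-1}\rZ_2g_2$ does not fix $\infty$, so its Lie algebra is complementary to that of the upper triangular group. By the inverse function theorem, $(\{h\}\times\rZ_2g_2)W_n$ contains a non-empty open set $O_n$. Step 1 gives $O_n\subseteq YW_n$, whence
$$\GA O_n\psi^t\subseteq YW_n\psi^t\subseteq Y\psi^tW_n\subseteq YW_n\qquad\text{for all }t\geq0.$$
By lemma \ref{transitivity}, $YW_n$ is dense in $\rG$ for every $n$. Any point of $\rG$ is thus the limit of a sequence $y_nw_n$ with $y_n\in Y$ and $w_n\in W_n$. Since $w_n\rightarrow\Id$, it is also the limit of $y_n$, and so it belongs to $Y$.
\end{proof}

\begin{remark} The inequality of the dominant eigenvalues was used only in step 3 of proposition \ref{dense projection}, and it cannot be dropped. Let $\GA$ be a Hilbert modular lattice, and take $g_1=\Id$ and $g_2\in\PSL(2,\QQ)$ with $g_2(\infty)=1$. A diagonal hyperbolic element of $\GA$ fixes $g_1(\infty)$ but not $g_2(\infty)$. However, the orbit of $\GA g$ under the full diagonal group is locally divergent in the sense of \cite{Tomanov}, and by theorem 1.1 of that paper it is not dense.
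\end{remark}

\end{document}
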